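\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\COL}{\textup{-COL}}
\newcommand{\CSP}{\textup{CSP}}

\begin{document}

\title{The Complexity of Colouring Graphs of Given Thickness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the complexity of $H$-colouring on graphs of thickness at most $t$, for every target graph $H$ and every $t\ge 2$. The problem is solvable in polynomial time if $H$ is bipartite or if every graph of thickness at most $t$ is $H$-colourable. In all other cases it is NP-hard. Thus the Hell--Ne\v{s}et\v{r}il dichotomy survives at every thickness $t \geq 2$, with only the trivial exception, although the same statement fails for planar graphs and for graphs of bounded degree unless P${}={}$NP. We obtain the same classification for arboricity, for outerthickness, and for unions of graphs of bounded treewidth. For ordinary colourings, $s$-colourability of graphs of thickness at most $t$ is NP-hard for every $s\ge 3$ below the largest chromatic number of such a graph. In particular, the answer to Ringel's Earth--Moon problem, whatever it is, is the exact point at which colouring biplanar graphs stops being hard.
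\end{abstract}

\section{Introduction}

Fix an integer $t\ge 2$ and a graph $H$. A graph has \emph{thickness} at most $t$ if its edges can be divided among $t$ planar graphs, called its \emph{layers}. When $t=2$ it is called \emph{biplanar}. An \emph{$H$-colouring} of a graph $G$ is a map from $V(G)$ to $V(H)$ that sends edges to edges, and we write $G\to H$ if one exists. The problem $H\COL$ asks whether a given graph has an $H$-colouring. For $H=K_s$ this is the classical problem $s\COL$.

Let $\chi_t$ be the largest chromatic number of a graph of thickness at most $t$. Finding $\chi_2$ is Ringel's Earth--Moon problem (see \cite{JR,Sz}). Euler's formula gives $\chi_t\le 6t$. For $t\ge 3$ the graph $K_{6t-2}$ has thickness $t$ \cite{AG,BH}, so $\chi_t\ge 6t-2$. For $t=2$ the graph $K_8$ is biplanar, and an example of Sulanke \cite{Ga} shows that $\chi_2\ge 9$.

McGrae and Zito \cite{MZ} studied the complexity of these colourings as part of their work on Heawood's empire problem. They proved that $s\COL$ is NP-hard on graphs of thickness $t$ for $3\le s\le 6t-4$ if $t\ge 3$, and for $3\le s\le 6$ if $t=2$. Their gadgets are built from planar decompositions of complete graphs, and they asked how hardness might be pushed further.

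On unrestricted inputs, Hell and Ne\v{s}et\v{r}il \cite{HN} proved that $H\COL$ is NP-complete for every non-bipartite $H$. Sparse inputs behave less regularly. For every $\Delta$ there is a triangle-free graph $H$ to which all triangle-free graphs of maximum degree at most $\Delta$ can be mapped \cite{HH}. On inputs of that degree, $H\COL$ amounts to looking for a triangle, so it is easy without being trivial. The same thing happens for planar graphs, and in every class of bounded expansion \cite{NO}. Hardness on sparse inputs is known for particular targets \cite{GHN,MS}, and for every non-bipartite $H$ once the degree bound is large enough in terms of $H$ \cite{Si}.

Our main result is that a second planar layer removes all such exceptions.

\begin{theorem}\label{main}
Let $t\ge 2$ and let $H$ be a graph. If $H$ is bipartite, or if every graph of thickness at most $t$ is $H$-colourable, then $H\COL$ can be solved in polynomial time on graphs of thickness at most $t$. Otherwise it is NP-hard on these graphs, even if the planar layers are given as part of the input.
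\end{theorem}

The theorem remains true if the layers are required to be forests, outerplanar graphs, or graphs of treewidth at most $w$. It contains the Hell--Ne\v{s}et\v{r}il theorem, which follows by taking $t$ large, and it identifies the least $t \geq 2$ at which each target becomes hard. For $H=K_s$ it says that $s\COL$ is NP-hard for all $3\le s<\chi_t$ and trivial for all $s\ge\chi_t$. This is a complete classification in terms of $\chi_t$. We do not determine $\chi_t$ itself, and for the empire problem we close only part of the gap left in \cite{MZ}.

The proof starts from a single graph $W$ that is not $H$-colourable, about which nothing need be known. We unwind $W$ through a sequence of cyclic covers. Each cover keeps the layers intact and changes only the way in which they are glued together. The last cover is easy to colour, so at some step colourability changes. That step yields a gadget which can be used any number of times without increasing the thickness, and which expresses an NP-hard constraint.

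Several ingredients come from earlier work. The source of hardness is the theorem on cyclic polymorphisms due to Bulatov, Jeavons and Krokhin \cite{BJK} and to Barto and Kozik \cite{BK}. The latter authors reproved the Hell--Ne\v{s}et\v{r}il theorem by applying a cyclic polymorphism to a closed walk of prime length, and Lemma~\ref{loop} uses their idea. Their argument applies to the edge relation of $H$, which cannot be used freely when the thickness is fixed. Our covers, which are voltage graph constructions \cite{GT}, get around this obstacle. The condition that we impose on gadgets resembles conditions B2 and D2 of \cite{MZ}. Jumps from triviality to hardness, proved from an unknown counterexample, occur in \cite{KST} for satisfiability and in \cite{EMOP} for colourings of sparse planar graphs.

Section~\ref{easy} deals with the easy cases. Section~\ref{reduction} gives the reduction on which all our hardness results rest, and Section~\ref{gadgets} constructs the gadgets. Section~\ref{forests} treats layers that are forests, and Section~\ref{planar} proves Theorem~\ref{main}. The last section gives an elementary proof for ordinary colourings and applies it to empires.

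All graphs are finite, simple and non-empty, and $\omega(H)$ is the clique number of $H$. A \emph{$t$-layered graph} is a graph $G$ together with a partition of its edges into $t$ spanning subgraphs $G_1,\dots,G_t$, some of which may be edgeless. For a class $\F$ of graphs, $\F^t$ denotes the class of $t$-layered graphs with all layers in $\F$. We call $\F$ \emph{closed} if it contains $K_2$, contains all subgraphs of its members, and contains the union of any two of its members that share at most one vertex. Every closed class contains all forests. Forests, outerplanar graphs, planar graphs, and graphs of treewidth at most $w \geq 1$ form closed classes. As in \cite{MZ}, $\Pi(\mathcal I)$ is the restriction of a problem $\Pi$ to the instances in $\mathcal I$, and $\le_p$ denotes polynomial-time reducibility.

\section{Algorithms}\label{easy}

The positive half of Theorem~\ref{main} is immediate. If $H$ has no edges, then $G\to H$ exactly when $G$ has no edges. If $H$ is bipartite and has an edge, then $G\to H$ exactly when $G$ is bipartite. If every admissible input is $H$-colourable, there is nothing to decide.

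The examples in the introduction show that there are further easy cases when there is only one layer. There are also further easy cases if the layers cannot be glued at a vertex. Let $\mathcal P$ be the class of graphs with at most one cycle in each component. The next lemma uses the same argument as \cite[Theorem 1]{MZ}.

\begin{lemma}\label{pseudo}
For $t\ge 2$ the problem $2t\COL(\mathcal P^t)$ has negative instances and can be solved in polynomial time.
\end{lemma}

\begin{proof}
The graph $K_{2t+1}$ is a union of $t$ Hamiltonian cycles, so it is a negative instance. Every subgraph of a member of $\mathcal P^t$ has average degree at most $2t$. A minimal subgraph that is not $2t$-colourable has minimum degree at least $2t$, so it is $2t$-regular. By Brooks' theorem \cite{Br} it is $K_{2t+1}$. It is therefore enough to search for this clique.
\end{proof}

From now on $\F$ is a closed class and $t\ge 2$.

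\section{A Useful Reduction}\label{reduction}

Let $A$ be a finite set and let $R\subseteq A^m$. An instance of $\CSP(R)$ consists of a set $X$ of variables and a list of $m$-tuples of variables, called constraints. A constraint may contain repeated variables. The question is whether some map from $X$ to $A$ sends every constraint to an element of $R$.

A \emph{gadget} is a $t$-layered graph $D$ with distinct vertices $z_1,\dots,z_m$, its \emph{terminals}, that has the following properties.
\begin{enumerate}
\item[\bf G0] Every layer of $D$ belongs to $\F$.
\item[\bf G1] No connected component of a layer contains two terminals.
\end{enumerate}
The gadget defines a relation on $V(H)$, namely
\[
R_D=\{(\phi(z_1),\dots,\phi(z_m)) : \phi \text{ is an $H$-colouring of } D\}.
\]
The graph $D$ itself may well be connected, so {\bf G1} does not make this relation trivial.

\begin{lemma}\label{subst}
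For every gadget $D$ we have $\CSP(R_D)\le_p H\COL(\F^t)$.
\end{lemma}

\begin{proof}
Start from the edgeless graph on the set $X$ of variables. For each constraint, add a fresh copy of $D$ and identify its $i$-th terminal with the $i$-th variable of the constraint. Every edge stays in its layer. By {\bf G1} no two terminals are adjacent, so no loop is created. If an edge arises in several layers, keep it in only one of them. Call the resulting graph $G$.

The restrictions to $X$ of the $H$-colourings of $G$ are exactly the solutions of the instance. It remains to check the layers. Before repeated edges are discarded, layer $\ell$ is built from the edgeless graph on $X$ by adding, one at a time, the components of the copies of $D_\ell$. By {\bf G1}, each such component meets the part already built in at most one vertex. By {\bf G0} and the closure of $\F$, the layer belongs to $\F$.
\end{proof}

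A map $f:A^p\to A$ is a \emph{polymorphism} of $R$ if applying it coordinatewise to any $p$ elements of $R$ gives an element of $R$. It is \emph{cyclic} if
\[
f(a_0,a_1,\dots,a_{p-1})=f(a_1,\dots,a_{p-1},a_0)
\]
for all $a_0,\dots,a_{p-1}\in A$. We need the following known result.

\begin{theorem}[\cite{BK,BJK}]\label{cyclic}
Let $R$ be a relation on a finite set $A$, and let $p>|A|$ be a prime. If $R$ has no cyclic polymorphism of arity $p$, then $\CSP(R)$ is NP-complete.
\end{theorem}

This is usually stated for cores. The problem of a core without a Taylor polymorphism is NP-complete \cite{BJK}, and a core with a Taylor polymorphism has a cyclic one of every prime arity exceeding its size \cite{BK}. The form above follows because a structure and its core have the same problem. Moreover, a cyclic polymorphism of the core, composed with a retraction onto the core, is a cyclic polymorphism of the whole structure.

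\begin{lemma}\label{loop}
Let $p>|V(H)|$ be a prime, and let $D$ be a gadget with terminals $x_1,\dots,x_m,y_1,\dots,y_m$. Suppose that
\begin{enumerate}
\item[(i)] there are tuples $\mathbf a_i\in V(H)^m$, for $i\in\Z_p$, such that $(\mathbf a_i,\mathbf a_{i+1})\in R_D$ for all $i$;
\item[(ii)] there is no tuple $\mathbf a\in V(H)^m$ with $(\mathbf a,\mathbf a)\in R_D$.
\end{enumerate}
Then $H\COL(\F^t)$ is NP-hard.
\end{lemma}

\begin{proof}
Suppose that $R_D$ has a cyclic polymorphism $f$ of arity $p$. Applying it coordinatewise to the $p$ elements in (i) gives
\[
\bigl(f(\mathbf a_0,\mathbf a_1,\dots,\mathbf a_{p-1}),\ f(\mathbf a_1,\dots,\mathbf a_{p-1},\mathbf a_0)\bigr)\in R_D .
\]
The two halves are equal, contrary to (ii). The result now follows from Theorem~\ref{cyclic} and Lemma~\ref{subst}.
\end{proof}

Note that $p$ need only exceed $|V(H)|$, however large $m$ is. This is essential, because in the next section $m$ will be a power of $p$.

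\section{Gadgetry}\label{gadgets}

Throughout this section $W$ is a member of $\F^t$ with vertex set $V$, and $p>|V(H)|$ is a prime.

\paragraph{Covers.}
Let $S\subseteq V\times\{1,\dots,t\}$, and let $\Gamma_S$ be the additive group $\Z_p^S$. For $(v,\ell)\in S$, let $e_{v,\ell}\in\Gamma_S$ be the corresponding unit vector. For $(v,\ell)\notin S$, put $e_{v,\ell}=0$.

The \emph{cover} $W^S$ is the following $t$-layered graph on $V\times\Gamma_S$. For every edge $uv$ of $W_\ell$ and every $g\in\Gamma_S$, layer $\ell$ of $W^S$ contains the edge
\begin{equation}\label{edge}
\{(u,\,g+e_{u,\ell}),\ (v,\,g+e_{v,\ell})\}.
\end{equation}
For fixed $\ell$ and $g$, these edges form a copy of $W_\ell$ on the set $\{(v,g+e_{v,\ell}) : v\in V\}$. As $g$ varies, these sets partition $V\times\Gamma_S$. Hence the cover has the following properties.
\begin{enumerate}
\item[\bf C0] Layer $\ell$ of $W^S$ is a disjoint union of copies of $W_\ell$. In particular $W^S\in\F^t$.
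\item[\bf C1] No component of a layer of $W^S$ contains two vertices with the same first coordinate.
\end{enumerate}
The cover $W^\emptyset$ is $W$ itself. We write $W^*$ for the \emph{full cover}, in which $S=V\times\{1,\dots,t\}$.

The full cover can be coloured from colourings of the separate layers. For $2\le k\le p$, let $C(p,k)$ be the graph on $\Z_p$ in which two vertices are adjacent if their difference is one of $\pm1,\dots,\pm(k-1)$.

\begin{lemma}\label{colour}
If $2\le k\le p$ and every layer of $W$ is $k$-colourable, then $W^*\to C(p,k)$.
\end{lemma}

\begin{proof}
For each $\ell$ choose a proper colouring $c_\ell:V\to\{0,\dots,k-1\}$ of $W_\ell$. Let $\lambda$ be the linear map from $\Z_p^{V\times\{1,\dots,t\}}$ to $\Z_p$ with $\lambda(e_{v,\ell})=c_\ell(v)$. Give the vertex $(v,g)$ the colour $\lambda(g)$. The colours at the two ends of the edge (\ref{edge}) differ by $c_\ell(u)-c_\ell(v)$, which is one of $\pm1,\dots,\pm(k-1)$.
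\end{proof}

\paragraph{Splitting Gadgets.}
We now compare consecutive covers on the way from $W$ to $W^*$.

\begin{theorem}\label{descent}
If $W\not\to H$ and $W^*\to H$, then $H\COL(\F^t)$ is NP-hard.
\end{theorem}

\begin{proof}
Add the elements of $V\times\{1,\dots,t\}$ to the empty set one at a time. At some step we meet a set $S$ and a pair $(a,j)\notin S$ such that, with $T=S\cup\{(a,j)\}$,
\[
W^S\not\to H\qquad\text{and}\qquad W^T\to H .
\]
Form $D$ from $W^S$ by splitting each vertex $(a,g)$, for $g\in\Gamma_S$, into two terminals $x_g$ and $y_g$. The terminal $y_g$ takes the edges at $(a,g)$ that lie in layer $j$, and $x_g$ takes all the others.

We first check that $D$ is a gadget. Each layer of $D$ is the corresponding layer of $W^S$ with some isolated vertices added, so {\bf G0} follows from {\bf C0}. In layer $j$ all the $x_g$ are isolated, and by {\bf C1} the $y_g$ lie in distinct components. In every other layer the same holds with $x_g$ and $y_g$ exchanged. This proves {\bf G1}. We list the terminals $x_g$ first and the terminals $y_g$ second, using the same order of $\Gamma_S$ for both.

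An $H$-colouring of $D$ that gives $x_g$ and $y_g$ the same colour for every $g$ would be an $H$-colouring of $W^S$. So condition (ii) of Lemma~\ref{loop} holds.

For condition (i), write $\Gamma_T=\Gamma_S\times\Z_p$, where the last coordinate belongs to $(a,j)$. For $i\in\Z_p$ define $\pi_i:V(D)\to V(W^T)$ by
\[
\pi_i(v,g)=(v,g,i)\ \ \text{for } v\ne a,\qquad
\pi_i(x_g)=(a,g,i),\qquad
\pi_i(y_g)=(a,g,i+1).
\]
Consider the edge of $D$ that arises in (\ref{edge}) from an edge $uv$ of $W_\ell$ and an element $g\in\Gamma_S$. Compare it with the edge of $W^T$ that arises from $uv$ and $(g,i)\in\Gamma_T$. Corresponding ends have the same coordinates in $V\times\Gamma_S$. In $W^T$ the last coordinate of an end is $i+1$ if that end lies over $a$ and $\ell=j$, and it is $i$ otherwise. So $\pi_i$ maps the first edge to the second, and $\pi_i$ is a homomorphism.

Let $\phi$ be an $H$-colouring of $W^T$, and put $\mathbf a_i=(\phi(a,g,i))_{g\in\Gamma_S}$. The colouring $\phi\circ\pi_i$ of $D$ shows that $(\mathbf a_i,\mathbf a_{i+1})\in R_D$ for every $i\in\Z_p$. This is condition (i), and Lemma~\ref{loop} completes the proof.
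\end{proof}

The gadget $D$ may be very large. It depends only on $H$, $W$ and $p$, so its size is a constant as far as the reduction is concerned.

\section{Forests}\label{forests}

A graph has \emph{arboricity} at most $t$ if it is a union of $t$ forests. For these graphs the classification follows at once from the previous section.

\begin{theorem}\label{arb}
Let $t\ge 2$ and let $H$ be a non-bipartite graph. Either every graph of arboricity at most $t$ is $H$-colourable, or $H\COL$ is NP-hard on graphs of arboricity at most $t$.
\end{theorem}

We prove a slightly more general statement, which we shall need again. Theorem~\ref{arb} is the case in which $\F$ is the class of forests.

\begin{lemma}\label{bip}
Let $H$ be non-bipartite. If some $W\in\F^t$ has bipartite layers and is not $H$-colourable, then $H\COL(\F^t)$ is NP-hard.
\end{lemma}

\begin{proof}
Choose a prime $p>|V(H)|$. The graph $C(p,2)$ is a cycle of odd length $p$. Since $H$ contains a shorter odd cycle, $C(p,2)\to H$. Lemma~\ref{colour} gives $W^*\to H$, and Theorem~\ref{descent} applies.
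\end{proof}

The graph $K_{2t}$ is a union of $t$ Hamiltonian paths. So $H\COL$ is NP-hard on graphs of arboricity at most $t$ whenever $H$ is non-bipartite and $\omega(H)<2t$. For instance, the triangle-free targets that are easy on planar graphs by \cite{NO} are hard on unions of two forests.

\section{General Planar Layers}\label{planar}

Planar layers need not be bipartite, and the covers retain all their short cycles. So $W^*$ need not map to $H$, and Theorem~\ref{descent} cannot always be applied to the graph $W$ that we are given. When it cannot, we apply it to a small complete graph.

Let $M_n$ be the graph obtained from $K_n$ by deleting a matching with $\lfloor n/2\rfloor$ edges. It is $\lceil n/2\rceil$-colourable, and it is a subgraph of $M_{n+1}$. The main result of this section is the following.

\begin{theorem}\label{general}
Let $k\ge 2$, and let $\F$ be a closed class of $k$-colourable graphs that contains $M_{k+1}$. Let $t\ge 2$ and let $H$ be a non-bipartite graph. Either every member of $\F^t$ is $H$-colourable, or $H\COL(\F^t)$ is NP-hard.
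\end{theorem}

We first give a counterpart of Lemma~\ref{bip} for layers of larger chromatic number.

\begin{lemma}\label{clique}
Let $q\ge 2$ and suppose that $\omega(H)\ge q+1$. If some $W\in\F^t$ has $q$-colourable layers and is not $H$-colourable, then $H\COL(\F^t)$ is NP-hard.
\end{lemma}

\begin{proof}
Choose a prime $p>\max\{|V(H)|,q^2\}$. Write $p=aq+b$ with $0\le b<q$. Then $a\ge b$, and $p=(a-b)q+b(q+1)$. So $\Z_p$ can be cut into consecutive arcs, each with $q$ or $q+1$ elements.

Colour the elements of each arc $1,2,\dots$ in cyclic order. Take two distinct elements of the same colour. The distance from either one forward to the other is a sum of lengths of whole arcs, so it is at least $q$. We therefore have a proper $(q+1)$-colouring of $C(p,q)$. By Lemma~\ref{colour},
\[
W^*\to C(p,q)\to K_{q+1}\to H,
\]
and Theorem~\ref{descent} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
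Suppose that some $W\in\F^t$ is not $H$-colourable, and put $\omega=\omega(H)$. There are three cases.

If $\omega\le 3$, then $K_4\not\to H$. The graph $K_4$ is a union of two paths, so it belongs to $\F^t$ with bipartite layers. Lemma~\ref{bip} applies.

If $4\le\omega\le k$, then $K_{\omega+1}\not\to H$. This graph is the union of $M_{\omega+1}$ and a matching. Both belong to $\F$, since $M_{\omega+1}$ is a subgraph of $M_{k+1}$. Both are $(\omega-1)$-colourable, since $\lceil(\omega+1)/2\rceil\le\omega-1$. So Lemma~\ref{clique} applies to $K_{\omega+1}$ with $q=\omega-1$.

If $\omega\ge k+1$, then Lemma~\ref{clique} applies to $W$ with $q=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The easy cases were treated in Section~\ref{easy}. Planar graphs form a closed class, and they are $5$-colourable. The graph $M_6$ is the octahedron, which is planar. So Theorem~\ref{general} applies with $k=5$. The reduction of Lemma~\ref{subst} produces the layers together with the graph.
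\end{proof}

The Four Colour Theorem is not needed. Theorem~\ref{general} also covers outerplanar layers, with $k=3$, since $M_4$ is a $4$-cycle. It covers layers of treewidth at most $w$, with $k=w+1$, since $K_{w+2}$ minus an edge has treewidth $w$. The class $\mathcal P$ of Lemma~\ref{pseudo} satisfies every hypothesis for $k=3$ except closure under gluing at a vertex. So that hypothesis cannot be omitted unless P${}={}$NP.

The known thicknesses of complete graphs give an explicit sufficient condition for hardness.

\begin{corollary}
Let $H$ be non-bipartite. If $\omega(H)<8$, then $H\COL$ is NP-hard on biplanar graphs. If $t\ge 3$ and $\omega(H)<6t-2$, then it is NP-hard on graphs of thickness at most $t$.
\end{corollary}

\section{Ordinary Colourings and Empires}\label{ordinary}

When $H$ is complete, its symmetry allows a direct proof. This proof does not use Theorem~\ref{cyclic}, and it works for every closed class.

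\begin{theorem}\label{direct}
Let $\F$ be a closed class, let $t\ge 2$ and let $s\ge 3$. If some member of $\F^t$ is not $s$-colourable, then $s\COL\le_p s\COL(\F^t)$, by a reduction of linear size.
\end{theorem}

\begin{proof}
Consider the members of $\F^t$ that have no isolated vertices and are not $s$-colourable. Choose one, $W$, with as few edges as possible and, subject to this, as many vertices as possible. Let $a$ be a vertex of degree at least two.

We may assume that $a$ has edges in at least two layers. Indeed, if all its edges lie in one layer, move one of them to another layer. There it is a pendant edge, so that layer stays in $\F$.

Choose a layer $j$ that contains an edge at $a$. Split $a$ into a vertex $y$, which takes its edges in layer $j$, and a vertex $x$, which takes the rest. Call the result $D$. In every layer one of $x$ and $y$ is isolated, so $D$ is a gadget with terminals $x$ and $y$.

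The graph $D$ has no isolated vertices. It has the same number of edges as $W$ and one more vertex, so it is $s$-colourable by the choice of $W$. No $s$-colouring of $D$ gives $x$ and $y$ the same colour, because $W$ is not $s$-colourable. By permuting colours, we see that $R_D$ consists of all pairs of distinct colours. The construction in Lemma~\ref{subst} now replaces each edge of an arbitrary graph by a copy of $D$ and preserves the answer.
\end{proof}

\begin{corollary}\label{thick}
For $t\ge 2$, the problem $s\COL$ on graphs of thickness at most $t$ is NP-hard if $3\le s<\chi_t$, and it is solvable in polynomial time otherwise. In particular, it is NP-hard for $3\le s\le 8$ when $t=2$, and for $3\le s\le 6t-3$ when $t\ge 3$.
\end{corollary}

Thus, unless P${}={}$NP, a polynomial-time test for $9$-colourability of biplanar graphs exists only if every biplanar graph is $9$-colourable.

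In the empire problem $s\COL_r$ of \cite{MZ}, the vertices of a planar graph are grouped into empires of size $r$. Each empire must receive one of $s$ colours, and adjacent empires must receive different colours. Given an $r$-layered graph with planar layers, take the disjoint union of the layers, and let the $r$ copies of each vertex form an empire. The colourings of the two objects then coincide, and Corollary~\ref{thick} gives the following.

\begin{corollary}
The problem $s\COL_r$ is NP-hard for $3\le s<\chi_r$. In particular, it is NP-hard for $3\le s\le 8$ when $r=2$, and for $3\le s\le 6r-3$ when $r\ge 3$.
\end{corollary}

The values $\chi_r\le s<6r$ of the empire problem are not settled here. In that range, every negative instance has thickness greater than $r$, so our covers have no starting point. It would also be interesting to know whether Theorem~\ref{general} holds for every closed class, as Theorem~\ref{direct} does, and whether it has an analogue for directed graphs.

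\end{document}
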